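\documentclass{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{The proportion of sporadic Reinhardt polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinhardt polygons solve three extremal problems for convex $n$-gons when $n$ is not a power of two, and each is either periodic or sporadic. Hare and Mossinghoff showed that the sporadic ones form a majority for almost all $n$. We determine their proportion. Write $n=pqr$, where $p<q$ are the two smallest odd primes dividing $n$. We prove an asymptotic formula for the proportion as $r\to\infty$, uniformly in $p$ and $q$ and with no condition on the factorization of $r$. We also count the sporadic polygons exactly when $n$ has no third odd prime divisor. It follows that they take over when $r$ has order $2^{q-p}\log p$, and that they fail to form a majority for $(2e^{-\gamma}+o(1))\,x\log\log\log x/\log\log x$ integers $n\le x$.
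\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ is not a power of $2$. Among convex $n$-gons, the same polygons maximize the perimeter for a given diameter \cite{Re}, the width for a given diameter \cite{BF}, and the width for a given perimeter \cite{AHM}. These are the \textit{Reinhardt polygons}: equilateral polygons inscribed in a Reuleaux polygon so as to include all of its vertices.

Reinhardt's description of them is as follows (see \cite{HM13}). Up to similarity, they correspond to the compositions $[k_1,\ldots,k_s]$ of $n$, taken up to cyclic shifts and reversal, for which $s$ is odd and
\[
F(z)=1-z^{k_1}+z^{k_1+k_2}-\cdots+z^{k_1+\cdots+k_{s-1}}
\]
is divisible by the cyclotomic polynomial $\Phi_{2n}(z)$. A polygon is \textit{periodic} if its composition is a repetition of a shorter one, and \textit{sporadic} otherwise. Let $E_0(n)$ and $E_1(n)$ count the two kinds, and let $E(n)=E_0(n)+E_1(n)$.

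Mossinghoff \cite{Mo} found a formula for $E_0(n)$, and showed that $E_1(n)=0$ if $n$ has only one odd prime divisor. We therefore write throughout
\[
n=pqr,\quad\text{where $p<q$ are the two smallest odd primes dividing $n$.}
\]
Hare and Mossinghoff \cite{HM13} proved that $E_1(n)>0$ exactly when $r\ge2$, and that for fixed $p$ and $q$,
\begin{equation}\label{eqOld}
\frac{E_1(n)}{E(n)}\ge\frac{2^p-2}{p2^q+2^p-2}-o(1)\qquad(r\to\infty).
\end{equation}
Later \cite{HM19}, using a larger construction, they proved that $E_1(n)>E_0(n)$ for almost all $n$ and that this first happens at $n=105$. They also evaluated $E_1(2pq)$. In this article we obtain lower and upper bounds that match. We begin with an exact formula.

\begin{thm}\label{thmExact}
Suppose that $p$ and $q$ are the only odd primes dividing $n$. Let $V=2^p+2^q-2$. Let $W=2^{(p+1)/2}+2^{(q+1)/2}-2$ if $r$ is odd, and $W=1$ if $r$ is even. Then
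\[
E_1(n)=\frac{V^r-2^{qr}-2^{pr}+2^r}{4n}
+\frac{V^{\lfloor r/2\rfloor}W-2^{\lceil qr/2\rceil}-2^{\lceil pr/2\rceil}+2^{\lceil r/2\rceil}}{4}.
\]
\end{thm}

The cases $r=1$ and $r=2$ are theorems of \cite{HM13} and \cite{HM19}. The proof, in Section~\ref{secExact}, passes to vanishing sums of roots of unity.

For general $n$, let $m$ be the product of the distinct odd primes dividing $n$. Put $w_\ell=(2^p-2)/2^\ell$, and define
\[
Q=\begin{cases}
(1+w_q)^{\ell}+(1+w_\ell)^q-1,&\text{if $m=pq\ell$ with $\ell$ prime},\\[3pt]
\prod_{\ell\mid(m/p)}(1+w_\ell)^{m/(p\ell)},&\text{otherwise},
\end{cases}
\]
where the product is over primes. Set $R=Q^{n/m}$. Our main result is the following.

\begin{thm}\label{thmMain}
As $r\to\infty$, uniformly in $p$ and $q$,
\[
\frac{E_1(n)}{E(n)}\sim\frac{R-1}{R-1+p}.
\]
If in addition $r\le 2^{q-p}q^{1/6}$, then $E_1(n)\sim(R-1)\,2^{n/p}/(4n)$.
\end{thm}

A third odd prime divisor forces $r>q$, so Theorems~\ref{thmExact} and~\ref{thmMain} together cover all large $n$. The bound \eqref{eqOld} is the same fraction with $1+w_q$ in place of $R$, whereas $R\ge(1+w_q)^r$. Theorem~\ref{thmMain} locates the transition between the two kinds of polygon, and gives the size of the exceptional set in the theorem of \cite{HM19}.

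\begin{thm}\label{thmCount}
There is an absolute constant $r_0$ such that, for $r\ge r_0$,
\[
E_1(n)>E_0(n)\ \text{ if }\ r\ge2^{q-p+2}\log p,\qquad
E_1(n)<E_0(n)\ \text{ if }\ r\le2^{q-p-1}\log p.
\]
With $\gamma$ denoting Euler's constant, the number of $n\le x$ with $E_1(n)\le E_0(n)$ is
\[
(2e^{-\gamma}+o(1))\,\frac{x\log\log\log x}{\log\log x}.
\]
\end{thm}

Section~\ref{secMain} proves Theorems~\ref{thmMain} and~\ref{thmCount}. The lower bound is close in spirit to the construction of \cite{HM19}. The main work is the upper bound, since near the transition $n$ may have on the order of $q/\log q$ prime factors, and vanishing sums then need not split into regular polygons. We control them with an entropy inequality, whose proof borrows the successive decoding idea of polar codes \cite{Ar}. Section~\ref{secValues} compares Theorem~\ref{thmExact} with known values.

\section{Proof of Theorem~\ref{thmExact}}\label{secExact}

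Let $G_d$ be the group of $d$th roots of unity, and let $\zeta=e^{\pi i/n}$. As in \cite{MP}, it is convenient to record signs instead of parts. A \textit{code} is a map $\varepsilon\colon G_{2n}\to\{\pm1\}$ with $\varepsilon(-u)=-\varepsilon(u)$. It is \textit{closed} if $\sum_u\varepsilon(u)u=0$.

The lengths of the runs of a code along half of the circle, starting from a sign change, form a composition of $n$ with an odd number of parts. If the first run is positive and starts at $1$, then
\[
(1-z)\sum_{j=0}^{n-1}\varepsilon(\zeta^j)z^j=2F(z)-(1+z^n).
\]
Thus Reinhardt polygons correspond to orbits of closed codes under the dihedral group of order $4n$. A polygon is periodic exactly when its code is fixed by a nontrivial rotation, which must have odd order. For each odd divisor $d>1$ of $n$ there are $2^{n/d}$ codes invariant under $G_d$, and all are closed.

Let $\N$, $\N_0$ and $\N_1$ count the closed, periodic and sporadic codes. The stabilizer of a sporadic code is trivial or generated by one reflection, so
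\begin{equation}\label{eqOrbits}
4nE_1(n)=\N_1+\#\{\text{sporadic codes fixed by a reflection}\}.
\end{equation}

Let $V(m)$ be the number of subsets of $G_m$ with sum zero. This is sequence A103314 in \cite{OEIS}; the following reduction to squarefree order and the value of $V(pq)$ are well known. The powers $\zeta^c$ with $0\le c<n/m$ form a basis of $\mathbb{Q}(\zeta)$ over $\mathbb{Q}(G_{m})$. Hence a code is closed if and only if each of its \textit{blocks} $u\mapsto\varepsilon(\zeta^cu)$, $u\in G_m$, has vanishing sum. The blocks can be chosen independently, so
\begin{equation}\label{eqBlocks}
\N=V(m)^{n/m}.
\end{equation}

Write $m=p\ell_1\cdots\ell_k$ with primes $q=\ell_1<\cdots<\ell_k$. Let $\Omega=G_{\ell_1}\times\cdots\times G_{\ell_k}$ and $M=|\Omega|=m/p$. Let $U$ be the space of real functions $f$ on $\Omega$ such that
\begin{equation}\label{eqU}
\sum_{T\subseteq\{1,\ldots,k\}}(-1)^{|T|}f(y_T,x_{T^c})=0\qquad\text{for all }x,y\in\Omega.
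\end{equation}
Here $(y_T,x_{T^c})$ takes its coordinates in $T$ from $y$ and the rest from $x$. Fix a coordinate, and cut $f$ into sections according to its value. Then $f\in U$ if and only if the difference of any two sections lies in the corresponding space for the other coordinates.

For a prime $\ell$, the polynomial $\Phi_\ell$ is irreducible over $\mathbb{Q}(G_d)$ when $\ell\nmid d$. By induction, an integer-valued function on $\Omega\cong G_M$ therefore gives a vanishing sum if and only if it lies in $U$ (compare \cite{dB}). Likewise, a subset of $G_m=G_p\times\Omega$ with sections $f_1,\ldots,f_p\colon\Omega\to\{0,1\}$ has sum zero if and only if every $f_a-f_1$ lies in $U$.

Call $(b_2-b_1,\ldots,b_p-b_1)$ the \textit{pattern} of $b\in\{0,1\}^p$. The zero pattern comes from two vectors $b$, and each of the other $2^p-2$ patterns from one. A \textit{configuration} is a map $D=(D_2,\ldots,D_p)$ from $\Omega$ to the set of patterns with each $D_a\in U$. Let $S=S(D)$ be its support, and give $D$ the \textit{weight} $2^{-|S|}$. Then
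\begin{equation}\label{eqZ}
V(m)=2^MZ,\qquad\text{where $Z$ is the total weight of all configurations.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmExact}]
Here $k=1$ and $U$ consists of the constants. So $Z=1+w_q$ and $V(pq)=V$, and the blocks with vanishing sum are those depending on just one coordinate of $G_p\times G_q$. By \eqref{eqBlocks} and inclusion--exclusion, $\N_1=V^r-2^{qr}-2^{pr}+2^r$.

The reflection $u\mapsto\zeta^b/u$ fixes no code if $b+n$ is even, since it then sends some $u$ to $-u$. The other $n$ reflections are conjugate, so we take $b=1$ for even $n$ and $b=0$ for odd $n$.

For even $n$, this reflection pairs off the $r$ cosets of $G_{2m}$. For odd $n$, it pairs off all but $G_{2m}$ itself, where $W$ of the admissible blocks are symmetric. Hence it fixes $V^{\lfloor r/2\rfloor}W$ closed codes. Codes invariant under $G_d$ are the same as codes on $G_{2n/d}$, and the reflection fixes $2^{\lceil n/(2d)\rceil}$ of them. Apply inclusion--exclusion with $d=p$, $q$, $pq$, and use \eqref{eqOrbits}.
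\end{proof}

\section{Proofs of Theorems~\ref{thmMain} and~\ref{thmCount}}\label{secMain}

A \textit{line} is a subset of $\Omega$ along which one coordinate varies freely and the others are fixed. Placing a nonzero pattern on a line of length $\ell$ gives a configuration, and these have total weight $w_\ell$. Put
\[
\Delta=q-p,\qquad\delta=\Delta/q,\qquad\lambda=\sum_{i=1}^k\frac{M}{\ell_i}\,w_{\ell_i}.
\]
Since $\frac34\,2^{-\Delta}\le w_q\le2^{-\Delta}\le\frac14$ and the $\ell_i$ are distinct odd numbers, we have
\begin{equation}\label{eqSizes}
\frac Mq w_q\le\lambda\le\frac43\cdot\frac Mq w_q,\qquad
\tfrac23\,r2^{-\Delta}\le r\log(1+w_q)\le\log R\le\frac nm\lambda\le\tfrac43\,r2^{-\Delta}.
\end{equation}
The upper bound in Theorem~\ref{thmMain} rests on showing that sums of disjoint lines carry almost all of the weight.

\begin{prop}\label{propZ}
Suppose that $k\ge2$, $\lambda\le q^{1/5}$, and $q$ is sufficiently large. Then the configurations with $|S|>q^{5/4}$ have total weight $O(\lambda/q)$, and
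\[
Z=Q\bigl(1+O(\lambda q^{-1/2})\bigr).
\]
The implied constants are absolute.
\end{prop}

We keep these hypotheses through Section~\ref{subProp}, where $o(1)$ refers to $q\to\infty$. By \eqref{eqSizes},
\begin{equation}\label{eqM}
\lambda\ge2^{-\Delta},\qquad k\log q\le\log M\le\Delta\log2+2\log q.
\end{equation}
In particular $\sum1/\ell_i=o(1)$.

\subsection{Preliminary results}

Let $H$ denote entropy, with natural logarithms. Define
\[
\kappa_i=\frac1{\ell_i-1}\sum_{a=2}^{\ell_i}\frac a{a-1},\qquad
\sigma=\prod_{i=1}^k\kappa_i,\qquad g=\sigma\log k+16.
\]
Then $\log\sigma\le k(1+\log q)/(q-1)$, so \eqref{eqM} gives $\sigma\le2^\delta+o(1)\le1+\delta+o(1)<3$. With the convention $\ell_{k+1}=2q$, put
\begin{equation}\label{eqBeta}
\beta=\max_{1\le i\le k+1}\left(\frac{\log2}{\ell_i}+\frac{ig}{q^2}\right).
\end{equation}

\begin{lem}\label{lemEntropy}
Let $X$ be a random integer-valued element of $U$ taking finitely many values. Assign each $x\in\Omega$ a cost $c(x)$ by one of two rules:
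\begin{itemize}
\item[(B)] $c(x)=\beta$, allowed if $X(x)$ is confined to two consecutive integers;
\item[(G)] $c(x)=\bigl(\sigma K\,\Ex(X(x)-\mu)^2+3ke^{-K}\bigr)/q$, for any real $\mu$ and $K\ge1$, which may depend on $x$.
\end{itemize}
Then $H(X)\le\sum_xc(x)$.
\end{lem}

\begin{proof}
For $t\ge1$, Poisson summation gives $\sum_{j\in\mathbb{Z}}e^{-t(j-\mu)^2}\le\sum_{j\in\mathbb{Z}}e^{-tj^2}\le1+3e^{-t}$. By Gibbs' inequality, any integer random variable $Y$ therefore satisfies
\begin{equation}\label{eqGibbs}
H(Y)\le t\,\Ex(Y-\mu)^2+3e^{-t}.
\end{equation}

Set $\sigma_i=\kappa_i\cdots\kappa_k$, with $\sigma_{k+1}=1$, and set
\[
\beta_{k+1}=\frac{\log2}{2q},\qquad\beta_i=\max\left(\frac{\log2}{\ell_i},\beta_{i+1}\right)+\frac g{q^2}.
\]
Thus $1/(3q)\le\beta_i\le\beta$. We prove the lemma for the product of the factors $i,\ldots,k$, with $\beta_i$, $\sigma_i$ and $k-i+1$ replacing $\beta$, $\sigma$ and $k$ in the two rules. We use downward induction on $i$. When $i=k+1$, we have $X=0$ and there is nothing to prove.

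Let $\ell=\ell_i$, let $X_1,\ldots,X_\ell$ be the sections of $X$ for the coordinate $i$, and let $U^*$ be the space for the remaining coordinates. All the sections lie in one coset $\alpha$ of $U^*$, so
\[
H(X)\le\frac1\ell\sum_{j=1}^\ell\bigl(H(\alpha)+\ell H(X_j\mid\alpha)\bigr).
\]
Fix $j$, and let $Y_1,\ldots,Y_\ell$ be copies of $X_j$ that are conditionally independent given $\alpha$. The $j$th summand equals $H(Y_1,\ldots,Y_\ell)$. Put $J_a=Y_a-Y_1\in U^*$. Then
\begin{equation}\label{eqChain}
H(Y_1,\ldots,Y_\ell)\le\sum_{a=2}^\ell H(J_a\mid J_1,\ldots,J_{a-1})+\sum_xH\bigl(Y_1(x)\mid J_1(x),\ldots,J_\ell(x)\bigr),
\end{equation}
where $x$ runs over the $j$th section. We apply the induction hypothesis to each conditional distribution of $J_a$, choosing the rule at $x$ from the earlier values $J_b(x)$. It suffices to show that each $x$ contributes at most $\ell c(x)$ to \eqref{eqChain} in expectation. We now drop $x$ from the notation.

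Suppose that $x$ has rule (G), with parameters $\mu$ and $K$. Write $\Ex(Y_1-\mu)^2=v+v'$, where $v=\Ex\operatorname{Var}(Y_1\mid\alpha)$. For $J_a$ use rule (G) with the same $K$, centered at the mean of $J_1,\ldots,J_{a-1}$. The mean square error is $va/(a-1)$, so these costs total
\[
(\ell-1)\bigl(\sigma_iKv+3(k-i)e^{-K}\bigr)/q.
\]
Given all the $J_a$, the mean $\bar Y$ of $Y_1,\ldots,Y_\ell$ is a known translate of $Y_1$, and $\Ex(\bar Y-\mu)^2=v'+v/\ell$. By \eqref{eqGibbs} with $t=\ell\sigma_iK/q\ge K$, the last term contributes at most $\sigma_iK(\ell v'+v)/q+3e^{-K}$. As $\ell\ge q$, the sum is at most $\ell c(x)$.

Suppose instead that $x$ has rule (B). While $J_1=\cdots=J_{a-1}=0$, use rule (G) for $J_a$, with $\mu=0$ and $K=K_a=1+\log k+2\log a$. Once a nonzero difference has appeared, $Y_1$ is known, and we use rule (B). The terms involving $e^{-K_a}$ total at most $1/q$.

If all the differences vanish, the remaining cost is at most $\log2$, from the last term of \eqref{eqChain}, and $\log2+1/q\le\ell\beta_i$. If the first nonzero difference is $J_a=\pm1$, then the last term contributes nothing, and the total is at most
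\[
\frac{1+\sigma K_a}q+(\ell-a)\beta_{i+1}
\le\ell\beta_{i+1}+\frac{\sigma\log k+4+6\log a-a/3}{q}\le\ell\beta_i,
\]
since $6\log a-a/3<12$.
\end{proof}

We next use this to count the configurations that stay near a given guess.

\begin{lem}\label{lemCount}
Let $\Gamma\subseteq\Omega$, let $K\ge1$, and let $A$ assign a pattern to each point of $\Gamma$. Consider the configurations $D$ supported in $\Gamma$ that differ from $A$ at no more than $N$ points where $A=0$, and at no more than $N^*$ points where $A\ne0$. The logarithm of their number is at most
\[
\frac{2k|\Gamma|e^{-K}}q+N\left(p\beta+\frac{\sigma K+12}q\right)+N^*\left(p\beta+\frac{24(K+2\log q)}q\right).
\]
\end{lem}

\begin{proof}
Choose $D$ uniformly from this family, and apply Lemma~\ref{lemEntropy} to each $D_a$ given $D_2,\ldots,D_{a-1}$. Points outside $\Gamma$ cost nothing, by rule (G) with $K\to\infty$.

At $x\in\Gamma$, use rule (G) with $\mu=A_a(x)$ as long as the earlier coordinates of $D(x)$ agree with $A(x)$. After a disagreement, use rule (B) if some earlier coordinate is nonzero, and rule (G) with $\mu=0$ if not. In rule (G), always use the parameter $K+2\log a$. The exponential terms total at most $2ke^{-K}/q$ at each point, and there is no other cost where $D(x)=A(x)$.

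If $A(x)=0$ and the first nonzero coordinate is $D_a(x)$, the other costs are at most
\[
\sigma(K+2\log a)/q+(p-a)\beta\le p\beta+(\sigma K+12)/q.
\]
If $0\ne A(x)\ne D(x)$, at most two of the squared errors are nonzero, and each is at most $4$. Summing over $x$ gives the bound.
\end{proof}

A point of the support loses a factor $2$ in weight, so Lemma~\ref{lemCount} is useful when $p\beta<\log2$.

\begin{lem}\label{lemMargin}
If $\Delta>4000\log q$, then $p\beta\le\log2-\delta/20$.
\end{lem}

\begin{proof}
Put $u_i=i(\log q)/q$. By \eqref{eqM}, $u_i\le1.002\,\delta\log2<0.7$ for $i\le k+1$. We claim that each term of \eqref{eqBeta}, multiplied by $q$, satisfies
\begin{equation}\label{eqTerm}
\frac q{\ell_i}\log2+u_i\frac g{\log q}\le\bigl(1+\delta(0.92+\delta)\bigr)\log2.
\end{equation}
If $k\le q^{0.9}$, this holds because $g/\log q\le0.9(1+\delta)+o(1)$.

Suppose that $k>q^{0.9}$. Then $\delta\ge q^{-0.1}$ and $g/\log q\le1+\delta+o(1)$. For $i\le q^{0.8}$ we have $u_i=o(\delta)$, which gives \eqref{eqTerm}. For larger $i\le k$ we use the Brun--Titchmarsh inequality \cite{MV}, that $\pi(x+y)-\pi(x)\le2y/\log y$ for $x>0$ and $y>1$. It yields
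\[
\ell_i-q\ge\tfrac12(i-1)\log(i-1)\ge0.39\,qu_i,
\]
and $\ell_{k+1}-q\ge0.39\,qu_{k+1}$ holds trivially. Hence $q/\ell_i\le1-0.3u_i$. The left side of \eqref{eqTerm} is then at most $\log2+u_i(0.8+\delta)$, which proves the claim.

Finally, $p=(1-\delta)q$ and $(1-\delta)(0.92+\delta)\le0.96^2$, so $p\beta\le(1-0.078\,\delta)\log2$.
\end{proof}

The last lemma describes the places where the support is thin. For $T\subseteq\{1,\ldots,k\}$, the \textit{$T$-face} through a point is obtained by letting the coordinates in $T$ vary. It has size $\ell_T=\prod_{i\in T}\ell_i$. The logarithm of the size of the smallest face containing two points is a metric on $\Omega$. A closed ball $B(x,\rho)$ in this metric has at most $2^ke^\rho$ points. Given $\rho>0$ and a set $S$, call a face \textit{heavy} if its size exceeds $e^\rho$ and a proportion at least $2^{-k-3}$ of it lies in $S$.

\begin{lem}\label{lemLocal}
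Let $D\colon\Omega\to\mathbb{Z}^{p-1}$ have all its coordinates in $U$, and let $x$ lie in its support $S$. Suppose that $B(x,\rho)$ meets no heavy face, and that $|S\cap B(x,2\rho)|\le Lq$, where $1\le L\le q^{1/4}$. Then there is a line through $x$, contained in $B(x,\rho)$, on which $D$ takes a single nonzero value at all but at most $7L$ points.
\end{lem}

\begin{proof}
Call a line \textit{short} if its length is at most $e^\rho$. Let $z\in B(x,\rho)$, and let $I$ be a set of coordinates. Let $\Sigma_I(z)$ be the sum, over nonempty $T\subseteq I$, of the proportion of the $T$-face through $z$ lying in $S$. Let $\nu_I(z)$ count the points of $S\setminus\{z\}$ on short lines through $z$ with direction in $I$.

Faces larger than $e^\rho$ contribute at most $1/8$ to $\Sigma_I(z)$, and the other faces lie in $B(x,2\rho)$. Since $\prod(1+1/\ell_i)=1+o(1)$, the point $z$ contributes $o(1)$, and a point differing from $z$ in $h\ge1$ coordinates contributes at most $(1+o(1))q^{-h}$. Therefore
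\begin{equation}\label{eqStar}
\Sigma_I(z)\le\tfrac18+o(1)+(1+o(1))\,\nu_I(z)/q.
\end{equation}

By \eqref{eqU}, for every $y$ some point $(y_T,x_{T^c})$ with $T\ne\emptyset$ lies in $S$. Averaging over $y$ gives $\Sigma_I(x)\ge1$ when $I$ is the set of all coordinates. So at least $0.8q$ points of $S\setminus\{x\}$ lie on short lines through $x$.

Now let $z,z'\ne x$ lie on a short line through $x$, and let $I$ consist of the coordinates fixed on this line. Call $z$ \textit{branching} if $\nu_I(z)\ge q/3$. If $D(z)\ne D(z')$, the same averaging argument, applied to the difference of the sections through $z$ and $z'$, gives $\Sigma_I(z)+\Sigma_I(z')\ge1$. By \eqref{eqStar}, one of $z$ and $z'$ is then branching.

Each point counted by $\nu_I(z)$ differs from $x$ in two coordinates, so it is counted for at most two choices of $z$. Hence there are at most $6L$ branching points on all these lines together. Some $z\in S\setminus\{x\}$ on one of them is therefore not branching. On that line, $D$ equals $D(z)$ except possibly at $x$ and at branching points.
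\end{proof}

\subsection{Proof of Proposition~\ref{propZ}}\label{subProp}

We first bound the weight of the configurations with $|S|>q^{5/4}$, in two cases.

First, suppose that $\Delta\le4000\log q$. By \eqref{eqM}, $k=O(1)$ and $\log M=O(\log q)$. Thus $\sigma=1+O((\log q)/q)$ and $p\beta\le(1-\delta)\log2+O(1/q)$. Apply Lemma~\ref{lemCount} with $\Gamma=\Omega$, $A=0$ and $K=1+\log(M/N)$. The configurations with $|S|=N$ have total weight at most
\[
\exp\left(\frac Nq\Bigl(\log\frac MN-\Delta\log2+O(1)\Bigr)\right)\le\left(\frac{c_1\lambda q}N\right)^{N/q},
\]
with $c_1$ absolute. For $N>q^{5/4}$ the base is at most $c_1\lambda q^{-1/4}\le1/2$. The sum over these $N$ is therefore $O(\lambda q2^{-q^{1/4}})=O(\lambda/q)$.

Second, suppose that $\Delta>4000\log q$. Take $L=200$ and $\rho=\Delta/2000$. By \eqref{eqM} we have $k\le\Delta/\log q$, and so
\[
e^\rho\ge2^{3k+4}Lq,\qquad 2^kM+1\le e^\Delta.
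\]
Given $D$, consider the points of $S$ at distance more than $\rho$ from every heavy face. Choose among them a maximal set of \textit{seeds} with mutual distances greater than $4\rho$. Call a seed $x$ \textit{thick} if $|S\cap B(x,2\rho)|>Lq$. For every other seed, Lemma~\ref{lemLocal} supplies a line and a nonzero pattern. Let these lines be $\Lambda_1,\ldots,\Lambda_j$, and let $N$ count the points of $S$ lying on none of them.

The balls of radius $2\rho$ about the seeds are disjoint. The lines are disjoint from one another, from the balls about thick seeds, and from the heavy faces. So there are at most $N/(Lq)$ thick seeds. Each point lies in $2^k$ faces, so the heavy faces have total size at most $2^{2k+3}N$, and there are at most $2^{2k+3}e^{-\rho}N\le N/(Lq)$ of them. As $\Omega$ has at most $2^kM$ faces, for given $N$ there are at most $\exp(2\delta N/L)$ choices for the thick seeds and heavy faces.

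Fix these choices, together with $N$, the lines and their patterns. Let $\Gamma$ consist of the points within $4\rho$ of a heavy face, a thick seed, or one of the lines. Then $S\subseteq\Gamma$ by maximality, and
\[
|\Gamma|\le2^ke^{4\rho}\bigl(2^{2k+3}N+N+je^\rho\bigr)\le e^{6\rho}(N+j).
\]
Let $A$ equal the given pattern on each line and $0$ elsewhere. By Lemma~\ref{lemCount} with $K=7\rho$ and $N^*=7Lj$, the number of possible $D$ is at most
\[
\exp\bigl(N(p\beta+(21\rho+13)/q)+O(j)\bigr).
\]
Each has $|S|\ge N+\sum_h|\Lambda_h|-7Lj$. Now sum over the thick seeds and heavy faces, and use Lemma~\ref{lemMargin}. Since $\frac1{20}-\frac{21}{2000}-\frac2{200}>\frac1{40}$, the configurations with given $N$, lines and patterns have total weight at most
\begin{equation}\label{eqRecord}
e^{-\delta N/40}\prod_{h=1}^jc_2\,2^{-|\Lambda_h|},
\end{equation}
with $c_2$ absolute.

If $|S|>q^{5/4}$, then either $N$ or $\sum_h|\Lambda_h|$ exceeds $q^{5/4}/2$. In the first event, the sum of \eqref{eqRecord} is
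\[
O\bigl(q\exp(c_2\lambda-\Delta q^{1/4}/80)\bigr)=O(2^{-\Delta}/q)=O(\lambda/q).
\]
In the second, multiply \eqref{eqRecord} by $e^{-q^{1/4}/2}\prod_he^{|\Lambda_h|/q}\ge1$. As $\sum_i(M/\ell_i)w_{\ell_i}e^{\ell_i/q}=O(\lambda)$ and $j\ge1$, the sum is
\[
O\bigl(qe^{-q^{1/4}/2}(e^{O(\lambda)}-1)\bigr)=O(\lambda/q).
\]
This proves the first assertion.

Now suppose that $0<|S|\le q^{5/4}$. Apply Lemma~\ref{lemLocal} with $\rho=\log M$ and $L=q^{1/4}$, noting that no face is heavy. Subtracting the value it provides from the line $\Lambda$ shrinks the support by at least $|\Lambda|-14L\ge|\Lambda|/2$. Repeating this, we write $D$ as a sum of nonzero constants on $j\le2q^{1/4}$ distinct lines, of total length at most $2q^{5/4}$. Each of these lines has a point lying on no other, so the constants are patterns. Also, the weight of $D$ is at most
\[
2^{j(j-1)}\prod_h2^{-|\Lambda_h|}\le2^{4\sqrt q}\prod_h2^{-|\Lambda_h|}.
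\]

We claim that the sums in which two lines meet have total weight $O(\lambda/q)$. If $p<q/2$, choose first one of two lines that meet, then the second, then the rest. This bounds the weight by $2^{4\sqrt q}\cdot\lambda\cdot2q^{5/4}kw_q\cdot e^\lambda$, and $w_q\le2^{-q/2}$.

If $p\ge q/2$, fix the lines and a point lying on exactly $s\ge2$ of them. Represent the $s$ patterns by vectors in $\{0,1\}^p$. The sum of the patterns is a pattern, so the sum of the vectors has its entries in two consecutive integers. This holds for a proportion at most $s(3/4)^p$ of all $s$-tuples of vectors, and hence at most $2s(3/4)^p$ of the $s$-tuples of nonconstant vectors. The weight is thus at most $2^{4\sqrt q}\cdot4q^{1/4}(3/4)^p(e^\lambda-1)$. The claim follows in both cases.

Consequently $Z=Z_0+O(\lambda/q)$, where $Z_0$ is the weight of the sums of at most $2q^{1/4}$ disjoint lines carrying nonzero patterns. Such a sum determines its lines, because there are fewer than $q$ of them.

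If $k\ge3$, two independent uniformly random lines with prescribed directions meet with probability at most $1/q$. Hence
\[
Z_0=\sum_{j\le2q^{1/4}}\frac{\lambda^j}{j!}\left(1+O\Bigl(\frac{j(j-1)}q\Bigr)\right)=e^\lambda\bigl(1+O(\lambda q^{-1/2})\bigr).
\]
If $k=2$, disjoint lines are parallel. The same calculation in each direction gives this estimate with $\exp(\ell_2w_q)+\exp(qw_{\ell_2})-1$ in place of $e^\lambda$. Finally, $w_{\ell_i}\le w_q\le\lambda/q$, so replacing each $\exp(w_{\ell_i})$ by $1+w_{\ell_i}$ changes the main term by a factor $1+O(\lambda^2/q)$. This turns it into $Q$.
\qed

\subsection{Proof of Theorem~\ref{thmMain}}

All limits are now as $r\to\infty$. Note that $n/p\ge\sqrt n$.

We first need a uniform form of the known asymptotic formula for $E_0(n)$. A reflection acts on the $n/d$ cosets of $G_{2d}$ as an involution with at most two fixed points. So for odd $d$ it fixes at most $2^{n/(2d)+1}$ of the $G_d$-invariant codes. Burnside's lemma then gives
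\[
4nE_0(n)=p2^{n/p}+O\Bigl(\sum_dd\,2^{n/d}\Bigr)+O\bigl(n^22^{n/(2p)}\bigr),
\]
where $d$ runs over the odd divisors of $n$ exceeding $p$. Such a divisor is at least $\min(q,p^2)$, so the integer $h=n/p-n/d$ is at least $2r$. Also $d/p\le1+h$. The sum over $d$ is therefore at most $p2^{n/p}\sum_{h\ge2r}(1+h)2^{-h}$, and
\begin{equation}\label{eqE0}
4nE_0(n)\sim p2^{n/p}.
\end{equation}

Suppose that $r>2^\Delta q^{1/6}$. Sums of lines in the first direction show that $Z\ge(1+w_q)^{M/q}$, so $4nE(n)\ge\N\ge2^{n/p}(1+w_q)^r$. Moreover $(1+w_q)^r/p\to\infty$. This is clear when $q$ is bounded, and follows from \eqref{eqSizes} when $q\to\infty$. Hence $E_0(n)/E(n)\to0$ and $R/p\to\infty$, and both sides of the first formula tend to $1$.

Suppose from now on that $r\le2^\Delta q^{1/6}$, so that $q\to\infty$. By \eqref{eqE0}, it is enough to prove the second formula. Put $t=n/m$. By \eqref{eqSizes}, $\log R\le t\lambda\le2\log R$ and $t\lambda\le q^{1/5}$. We have $Z=Q$ if $k=1$, and Proposition~\ref{propZ} applies if $k\ge2$. Since $R\log R\le(R-1)(1+\log R)$, we obtain
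\[
Z^t=R+O(q^{-1/2}R\log R)=R+o(R-1).
\]
By \eqref{eqBlocks} and \eqref{eqZ}, $\N=2^{n/p}Z^t$. Further,
\[
0\le\N_0-2^{n/p}\le\sum_{i=1}^k2^{n/\ell_i}\le2^{n/p+1-r\Delta},
\]
while $R-1\ge w_q\ge2^{-\Delta-1}$. Therefore
\[
\N_1\sim\N-2^{n/p}\sim(R-1)2^{n/p}.
\]

By \eqref{eqOrbits}, it remains to show that $o(\N_1)$ sporadic codes are fixed by a reflection. If $k=1$, the proof of Theorem~\ref{thmExact} bounds their number by $nV^{(r+1)/2}=o(2^{q(r-1)})$, which suffices.

Let $k\ge2$. Call a coset of $G_{2p}$ \textit{defective} if the code is not $G_p$-invariant on it. These cosets correspond to the points in the supports of the $t$ configurations attached to the blocks. If more than half of the $n/p$ cosets are defective, then one of these supports has size greater than $M/2>q^{5/4}$. By Proposition~\ref{propZ}, the number of such closed codes is $O(2^{n/p}Z^{t-1}t\lambda/q)=o(\N_1)$.

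Group the other closed codes that are not $G_p$-invariant according to their defective cosets and their values there. A group with $u\ge n/(2p)$ remaining cosets has $2^u$ members, and each reflection fixes at most $2^{u/2+1}$ of them. So at most $4n2^{-n/(4p)}(\N-2^{n/p})=o(\N_1)$ of these codes are fixed by some reflection.
\qed

\subsection{Proof of Theorem~\ref{thmCount}}

If $r\ge2^{\Delta+2}\log p$, then \eqref{eqSizes} gives $R\ge p^{8/3}$, so $(R-1)/p>2$. If $r\le2^{\Delta-1}\log p$, then $R\le p^{2/3}$, so $(R-1)/p<0.7$. The first assertion now follows from Theorem~\ref{thmMain}.

For the second, let $y=\log x$, with $x$ large. If $\sqrt x\le n\le x$ and $n$ has two odd prime divisors at most $y/10$, then $r\ge\sqrt x/y^2\ge2^{q+2}\log p$. So $E_1(n)>E_0(n)$ for these $n$.

In the other direction, suppose that $n\le x$ has exactly one odd prime divisor at most $4y$, and that this prime is at most $y$. Either $n$ has no other odd prime divisor, and $E_1(n)=0$, or $\Delta>3y$ and $r\le2^{\Delta-1}\log p$. Thus $E_1(n)\le E_0(n)$, except possibly for the $O(x\log\log x/\log x)$ integers with $r<r_0$.

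It remains to count the integers in these two descriptions. For $z\le4y$, inclusion--exclusion over the odd primes up to $z$ has error $O(z2^{\pi(z)})=x^{o(1)}$. The integers with no odd prime divisor up to $z$ have density
\[
P(z)=\prod_{2<\ell\le z}(1-1/\ell),
\]
and those whose only such divisor is $p$ have density $P(z)/(p-1)$. Up to negligible terms, the required count therefore lies between
\[
xP(4y)\sum_{2<p\le y}\frac1{p-1}\qquad\text{and}\qquad xP(y/10)\Bigl(1+\sum_{2<p\le y/10}\frac1{p-1}\Bigr).
\]
By Mertens' theorems, both are asymptotic to $2e^{-\gamma}x\log\log y/\log y$.
\qed

\section{Counting sporadic Reinhardt polygons}\label{secValues}

Table~\ref{tab} shows the two terms of Theorem~\ref{thmExact} for seven values of $n$. In each case their sum agrees with the value computed in \cite{Mo} and listed in \cite{HM13}. The table includes the five values at which the construction of \cite{HM13} was found to miss some polygons.

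\begin{table}[ht]
\caption{The two terms in Theorem~\ref{thmExact}.}\label{tab}
\begin{tabular}{rrrrr}
$n$&$r$&First term&Second term&$E_1(n)$\\\hline
$45$&$3$&$120$&$24$&$144$\\
$60$&$4$&$4\,302$&$90$&$4\,392$\\
$63$&$3$&$1\,224$&$84$&$1\,308$\\
$75$&$5$&$152\,160$&$1\,500$&$153\,660$\\
$84$&$4$&$160\,650$&$378$&$161\,028$\\
$90$&$6$&$5\,380\,368$&$5\,400$&$5\,385\,768$\\
$140$&$4$&$631\,638$&$1\,890$&$633\,528$
\end{tabular}
\end{table}

We have not made $r_0$ explicit. Also, when $n$ has three or more odd prime divisors and $r>2^{q-p}q^{1/6}$, Theorem~\ref{thmMain} shows that almost all Reinhardt $n$-gons are sporadic, but it does not give their number. By \eqref{eqBlocks}, that would require evaluating $V(m)$, which we leave open in general.

\end{document}
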